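# A Tight $O(\log n)$-Approximation for Connected $k$-Median with Overlapping Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In connected $k$-median we are given a metric on $n$ points and an unrelated graph on the same points. We must cover the points by at most $k$ possibly overlapping clusters, each connected in the graph, and every point pays its distance to the center of each cluster containing it. Eube, Luo, Reineccius, Röglin and Schmidt [ESA 2025] gave an $O(k^2\log n)$-approximation and proved an $\Omega(\log n)$ hardness bound. We close this gap with a randomized $O(\log n)$-approximation that never opens more than $k$ centers. The same guarantee holds for the $k$-means objective and for prescribed centers. The algorithm adapts the cost-aware filtering that Chakrabarty and Negahbani used for individually fair clustering. Its new ingredient is a random shortcutting step, which makes two logarithmic losses add instead of multiply.

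## 1 Introduction

Many data sets carry both attributes and relations. Members of a social network have profiles and friendships, and regions on a map have measurements and borders. The attributes define a metric and the relations define a graph. *Connected clustering* asks for clusters that are compact in the metric and connected in the graph [8, 11].

This paper concerns the $k$-median objective, studied in this model by Eube et al. [9]. They showed that the problem is $\Omega(n^{1-\varepsilon})$-hard to approximate if the clusters must be disjoint. They therefore allowed clusters to overlap, as communities do, and charged each point once for every cluster it joins. For this version they proved $\Omega(\log n)$-hardness and gave an $O(k^2\log n)$-approximation. For the *assignment version*, in which the centers are given, their ratio is $O(k\log n)$.

Chatterjee, Rezvan and Vakilian [7] recently developed a configuration LP for the problem. As we recall their bounds, which we do not use, it gives $O(\log^2 n)$ for the assignment version, and the same ratio in general with $O(k\log n)$ centers. To our knowledge, no polylogarithmic ratio was known with only $k$ centers, and the optimal ratio was open even for the assignment version.

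### 1.1 Our Contributions

We determine the approximability of the overlapping problem up to a constant factor.

**Result 1.** *Connected $k$-median with overlapping clusters has a randomized polynomial-time $O(\log n)$-approximation that always opens at most $k$ centers. The same holds for connected $k$-means, for every other fixed integer power of the distances, and for the assignment versions.*

We start from the rounding of Chakrabarty and Negahbani [5]. It gives each point a radius derived from its share of the LP cost and filters the points in order of radius. Every surviving representative holds a large part of a fractional center, so the surplus representatives can be delegated cheaply to the others. That scheme builds on [6, 15, 18, 19], and Eube et al. [9] also choose their centers by rounding an LP.

With connectivity constraints, a nearby representative may be expensive to reach in the graph. Our filter therefore discards a point only if a constant amount of its fractional clusters contain an earlier representative.

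The main difficulty is to connect the discarded points. Two natural methods both lose too much.

* One can write the LP solution as a fractional collection of connected sets and sample until every point is covered. Each of these two steps costs a factor of $\log n$.
* One can link points to earlier points with the spiders of Klein and Ravi [16], at one factor of $\log n$. However, a long chain of links may carry a point, and all the connecting vertices bought for it, far from where it started.

We build the links first and then sample connected sets *once*. Each point follows its chain until it meets a sampled set, which serves as a shortcut. A chain that travels far passes through many disjoint balls, and each offers a fresh chance of a shortcut. So a point travels only a constant multiple of its radius in expectation.

Our results are theoretical. The algorithm uses the ellipsoid method, and we have not optimized constants.

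### 1.2 Other related work

Connected $k$-center was introduced by Ge et al. [11]. Its disjoint version has an $O(\log^2k)$-approximation [8] and is $\Omega(\log^*k)$-hard [10].

For a fixed center, buying a cluster is a node-weighted Steiner tree problem. Guha et al. [13] analyzed the spider algorithm of [16] against an LP, and part of our Lemma 2 adapts their ball-packing argument. We use the prize-collecting algorithm of Könemann, Sadeghian and Sanità [17] as a black box, together with the decomposition method of Carr and Vempala [4] and the round-or-cut method [3]. Connecting demands to a random sample is familiar from network design [14]. For $k$-median without connectivity, see for example [1, 2, 6].

## 2 Preliminaries

This section defines the problem, prepares a fractional solution, and describes the filter. Throughout, $p$ is a fixed positive integer, and $O(\cdot)$ may hide factors depending on $p$.

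**Definition 1 (Connected-$(p,k)$-Clustering).** The input is a metric $(V,d)$ on $n\ge2$ points, with zero distances allowed, an undirected graph $G$ on $V$, and an integer $k$. A solution consists of at most $k$ centers and, for each center $c$, a set $K_c\ni c$ that induces a connected subgraph of $G$. These sets must cover $V$ and may overlap. The goal is to minimize
$$\mathrm{cost}(K)=\sum_c\sum_{v\in K_c}d(v,c)^p .$$

The cases $p=1$ and $p=2$ are connected $k$-median and connected $k$-means. Let $\mathsf{opt}$ be the optimal cost.

**Theorem 1.** *Given a feasible instance, a randomized polynomial-time algorithm always returns a feasible solution, and its expected cost is $O(\log n)\cdot\mathsf{opt}$.*

We have $\mathsf{opt}=0$ exactly when the edges of $G$ of length zero leave at most $k$ components, so assume $\mathsf{opt}>0$. Then $\mathsf{opt}$ lies between the smallest positive value of $d^p$ and $n\max d^p$. By trying powers of two, we may assume that we know a number $B$ with $\mathsf{opt}\le B\le2\,\mathsf{opt}$.

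We use a cut form of the flow relaxation of [9]. The variable $x_{vc}\in[0,1]$ is the extent to which $v$ belongs to the cluster of $c$. Let $V_c=\{v:d(v,c)^p\le B\}$.

$$
\begin{aligned}
&\textstyle\sum_{c}x_{vc}\ge1 &&\forall v &&\text{(LP1)}\\
&\textstyle\sum_c x_{cc}\le k && &&\text{(LP2)}\\
&\textstyle x_{vc}\le\sum_{z\in Z}x_{zc} &&\forall v,c,\ \forall Z\subseteq V\text{ meeting every $v$–$c$ path of }G &&\text{(LP3)}\\
&x_{vc}=0 &&\forall c,\ \forall v\notin V_c &&\text{(LP4)}\\
&\textstyle\sum_{v,c}d(v,c)^p\,x_{vc}\le B && &&\text{(LP5)}
\end{aligned}
$$

In (LP3), the set $Z$ may contain $v$ or $c$. These constraints can be separated by minimum vertex cuts. Every solution of cost at most $B$ gives a feasible $0/1$ vector.

**Radii.** Given a feasible $x$, let $a_{vc}\le x_{vc}$ describe the nearest unit of $v$'s assignment. That is, $\sum_ca_{vc}=1$, and the centers are filled in order of distance from $v$. Define
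$$C_v=\sum_c d(v,c)^pa_{vc},\qquad R(v)=(16C_v)^{1/p},$$
$$\rho_c(v)=\max\{d(v,c),R(v)\},\qquad w_c(v)=\rho_c(v)^p .$$
We say that $v$ is *near* $c$ if $d(v,c)\le R(v)$.

**Fact 1.** (a) For every $v$, the values $a_{vc}$ with $v$ not near $c$ sum to at most $1/16$. (b) $\sum_vR(v)^p\le16B$. (c) $\sum_{v,c}w_c(v)x_{vc}\le17B$.

*Proof.* Part (a) is Markov's inequality, and (b) follows from (LP5). The average of $d(v,c)^p$ over the nearest unit is at most its average over all of $v$'s assignment. Hence $C_v\sum_cx_{vc}\le\sum_cd(v,c)^px_{vc}$. Since $w_c(v)\le d(v,c)^p+16C_v$, part (c) follows. ∎

Let $\prec$ order $V$ by nondecreasing $R$, with ties broken arbitrarily. For each $c$, let $\prec_c$ order $V$ by nondecreasing $\rho_c$, with ties broken by $\prec$.

**Fact 2.** Let $v$ be near $c$. (a) If $u\prec_cv$, then $u\prec v$ and $d(u,v)\le2R(v)$. (b) If $u$ is also near $c$ and $u\prec v$, then $u\prec_cv$.

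*Proof.* In (a) we have $R(u)\le\rho_c(u)\le\rho_c(v)=R(v)$. Either $R(u)<R(v)$, or the two values of $\rho_c$ are tied. In both cases $u\prec v$. Also $d(u,v)\le\rho_c(u)+\rho_c(v)\le2R(v)$. In (b), $\rho_c$ equals $R$ on both points. ∎

**Pieces.** A *piece* is a nonempty connected set $P$ together with a reference point $c(P)\in V$, which need not lie in $P$. Its *weight* is $w(P)=\sum_{v\in P}w_{c(P)}(v)$. Its *anchor* $h(P)$ is its first vertex in the order $\prec_{c(P)}$. We decompose $x$ into pieces using the following result.

**Theorem 2** ([17]). *There is an $\alpha=O(\log n)$ and a polynomial-time algorithm with the following guarantee. Given a graph on at most $n$ vertices with a root, nonnegative vertex costs $\ell$, and nonnegative penalties $\pi$, it finds a connected set $T$ containing the root such that*
$$\ell(T)+\alpha\,\pi(\overline T)\le\alpha\big(\ell(P)+\pi(\overline P)\big)$$
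*for every connected set $P$ containing the root. Here bars denote complements.*

**Lemma 1.** *In polynomial time we can find a feasible $x$ and a list $\mathcal P$ of pieces with masses $\lambda_P>0$ as follows. For each $c$, the pieces with reference point $c$, called layer $c$, satisfy $c\in P\subseteq V_c$ and*
$$\sum_P\lambda_P\le x_{cc},\qquad \sum_{P\ni v}\lambda_P\ge x_{vc}\ \ \forall v,\qquad \sum_P\lambda_Pw(P)\le\alpha\sum_vw_c(v)x_{vc}.\tag{1}$$

*Proof.* Let $\Pi$ be the convex hull of the $0/1$ vectors of solutions of cost at most $B$. Given any $x$, we either find the required pieces or separate $x$ from $\Pi$.

If $x$ violates the LP, we return a violated constraint. Otherwise, compute $w$ from $x$ and fix $c$. View (1) as a linear system over all connected sets $P$ with $c\in P\subseteq V_c$. By Farkas' lemma, it is infeasible exactly when there are nonnegative numbers $(\pi_v)_{v\in V_c}$, $\beta$ and $\mu$ with
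$$\pi(P)-\mu w(P)\le\beta\ \ \forall P,\qquad \sum_{v\in V_c}\big(\pi_v-\alpha\mu w_c(v)\big)x_{vc}\ge\beta x_{cc}+1.\tag{2}$$

Run the ellipsoid method on (2), checking nonnegativity and the last inequality directly. If a query passes these checks, apply Theorem 2 to $G[V_c]$ with root $c$, costs $\alpha\mu w_c$ and penalties $\pi$. Its output $T$ satisfies
$$\pi(T)-\mu w(T)\ge\pi(P)-\alpha\mu w(P)\qquad\forall P .$$
If the left side exceeds $\beta$, then $T$ gives a violated constraint of (2). Otherwise the inequality
$$\sum_{v\in V_c}\big(\pi_v-\alpha\mu w_c(v)\big)x'_{vc}\le\beta x'_{cc}$$
holds for all $x'\in\Pi$ and fails for $x$. In that case we stop and return it.

If we never stop in this way, the polynomially many sets $T$ generated already make (2) infeasible. So (1) has a solution supported on them, which we find by linear programming.

Finally, use this procedure, over all $c$, as a separation oracle for the $0/1$ polytope $\Pi$ in an outer ellipsoid method [12]. Since $\Pi\neq\emptyset$, it cannot separate every query. So it produces the pieces after polynomially many queries. ∎

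Fix this $x$ and $\mathcal P$, and write $\lambda(\mathcal F)$ for the total mass of a family $\mathcal F$. By (1), (LP2) and Fact 1, every mass is at most $1$, and
$$\lambda(\mathcal P)\le k,\qquad \sum_{P\in\mathcal P}\lambda_Pw(P)\le L:=17\alpha B .$$

Splitting a piece into copies that share its mass preserves (1). With at most one split per pair $(v,c)$, we can choose for each $v$ a family $F_v$ of pieces containing $v$ that has mass exactly $a_{vc}$ in each layer $c$. Let $N_v\subseteq F_v$ consist of the pieces $P$ with $v$ near $c(P)$. Then
$$\lambda(F_v)=1,\qquad\lambda(F_v\setminus N_v)\le1/16 .$$

The following routine selects the *representatives*.

> **Algorithm 1: Filter**
> 1. $S\leftarrow\emptyset$.
> 2. For each $v\in V$ in the order $\prec$:
>    * $O_v\leftarrow\{P\in N_v: P\text{ contains some }u\in S\text{ with }u\prec_{c(P)}v\}$.
>    * If $\lambda(O_v)<1/16$, add $v$ to $S$.
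> 3. Output $S$ and the families $O_v$.

If $P\in\mathcal P$ meets $S$, let $s(P)$ be its first representative in the order $\prec_{c(P)}$, and let
$$A(P)=\{u\in S:P\in F_u,\ u\ne s(P)\}.$$
For all other pieces let $A(P)=\emptyset$.

**Fact 3.** (a) Every $v\notin S$ has $\lambda(O_v)\ge1/16$, and $s(P)\prec_{c(P)}v$ for all $P\in O_v$. (b) Every $u\in S$ has $\lambda(\{P:u\in A(P)\})\le1/8$. (c) $\sum_P\lambda_P|A(P)|\ge|S|-k$.

*Proof.* Part (a) is immediate. For (b), suppose that $u\in A(P)$ and $P\in N_u$. Fact 2 gives $s(P)\prec u$, so $s(P)$ was already in $S$ when $u$ was processed. Thus $P\in O_u$. Each of $O_u$ and $F_u\setminus N_u$ has mass at most $1/16$, which proves (b). For (c), the sum is at least $\sum_{u\in S}\lambda(F_u)-\lambda(\mathcal P)\ge|S|-k$. ∎

Parts (b) and (c) give $|S|\le8k/7$, the analogue of the bound $|S|\le2k$ in [5].

## 3 Algorithm for Connected-$(p,k)$-Clustering

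We first build one connected cluster per representative and then close the surplus representatives. To build the clusters, each $v\notin S$ chooses a piece containing it. A designated vertex of that piece, its *head*, becomes the parent of $v$. There are two kinds of choices.

* A **link** for $v$ is a piece $P\ni v$, not necessarily in $\mathcal P$, such that $v$ is near $c(P)$ and $h(P)\ne v$. Its head is $h(P)$.
* A **shortcut** is a piece $P\in\mathcal P$ that meets $S$. It is available to $v$ if $P\in O_v$. With $c=c(P)$, its head is $s(P)$ if $\rho_c(s(P))\le2\rho_c(h(P))$, and $h(P)$ otherwise.

A piece that plays both roles is treated as two separate objects.

> **Algorithm 2: Connected-Round**
> 1. Compute $x$ and $\mathcal P$ by Lemma 1, and run Filter.
> 2. Compute a link for every $v\notin S$ by Lemma 2.
> 3. Sample each shortcut $P$ independently with probability $\lambda_P$.
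> 4. Each $v\notin S$ chooses the first sampled member of $O_v$, in a fixed order. If there is none, it chooses its link. Its parent is the head of the chosen piece.
> 5. Let $\sigma(v)\in S$ be the vertex reached from $v$ by following parents. For $u\in S$, let $K_u$ be the union of $\{u\}$ and all chosen pieces whose head $e$ has $\sigma(e)=u$.
> 6. If $|S|>k$, close at least $|S|-k$ representatives by Lemma 5.

**Fact 4.** Let $P$ be a link or a shortcut with head $e$, and let $c=c(P)$.

(a) $R(e)\le\rho_c(e)\le2\rho_c(z)$ for all $z\in P$.

(b) If $P$ is a link for $v$ or a shortcut available to $v$, then $e\prec v$ and $d(v,e)\le2R(v)$.

(c) If $P$ is a shortcut available to $v$, then $e\in S$ or $R(e)<R(v)/2$.

*Proof.* Part (a) holds because the anchor minimizes $\rho_c$ on $P$. In (b) we have $e\prec_cv$, so Fact 2 applies. In (c), if $e\ne s(P)$, then $R(e)\le\rho_c(e)<\rho_c(s(P))/2\le R(v)/2$. ∎

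By (b), parents precede their children, so $\sigma$ is well defined and $R(\sigma(v))\le R(v)$. Induction along $\prec$ shows that $v$ lies in $K_{\sigma(v)}$ and is connected to $\sigma(v)$ inside it. Every chosen piece is connected and contains its head. Hence the sets $K_u$ are connected and cover $V$.

**Lemma 2.** *In deterministic polynomial time we can find pieces of total weight $O(B\log n)$ that include a link for every $v\notin S$.*

*Proof.* Let $\bar a_{vc}=a_{vc}$ if $v$ is near $c$, and $\bar a_{vc}=0$ otherwise. This is the mass of $N_v$ in layer $c$. Taking an empty maximum to be zero, define
$$m_{vc}=\max_{u\prec v}\bar a_{uc},\qquad b_{vc}=\min\{\bar a_{vc},m_{vc}\}.$$
Call $v\notin S$ *crowded* if $\sum_cb_{vc}\ge1/64$, and *lonely* otherwise.

*Lonely points.* For any $v\in V$, call layer $c$ *private* to $v$ if $\bar a_{vc}>2m_{vc}$. For a lonely $v$, obtain $O'_v$ from $O_v$ by the following deletions in each layer $c$.

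* If $c$ is not private to $v$, delete all pieces of the layer. This loses mass at most $\bar a_{vc}\le2b_{vc}$.
* If $c$ is private to $v$, delete the pieces that lie in $N_u$ for some $u\prec v$ to which $c$ is also private. Along $\prec$, each such $u$ has more than twice the value $\bar a_{uc}$ of the previous one. So these values sum to at most $2m_{vc}=2b_{vc}$, which bounds the lost mass.

Therefore $\lambda(O'_v)\ge1/16-2/64=1/32$. The deletions also make the families $O'_v$ pairwise disjoint.

Every member of $O_v$ is a link for $v$. Give $v$ the lightest member of $O'_v$, whose weight is at most $32\sum_{P\in O'_v}\lambda_Pw(P)$. By disjointness, these links weigh at most $32L$ in total.

*Crowded points.* Let $U\ne\emptyset$ be the set of crowded points that have no link yet, and put $\gamma=1100B/|U|$. We find a piece that is a link for some $q\ge1$ members of $U$ and weighs at most $2\gamma q$. Repeating this until $U$ is empty costs at most $2200B(1+\frac12+\dots+\frac1n)$, as required.

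Fix $c$ and let $U_c=\{v\in U:b_{vc}>0\}$. All members of $U_c$ are near $c$. For $v\in U_c$, let $u_v\prec v$ attain $m_{vc}$. Then $u_v$ is near $c$, so $u_v\prec_cv$ by Fact 2. Let $\delta_v(z)$ be the least $w_c$-weight of a path from $v$ to $z$, not counting $z$ itself, and set
$$f_v(z)=\min\big\{w_c(z),\ \max\{0,\gamma-\delta_v(z)\}\big\}.$$
We test two conditions.

(i) *Some $v\in U_c$ has $\delta_v(u_v)+w_c(u_v)<\gamma$.* Then a shortest $v$–$u_v$ path, with reference point $c$, is a link for $v$ of weight below $\gamma$.

(ii) *Some $z$ has $\sum_{v\in U_c}f_v(z)>w_c(z)$.* Then $Q=\{v\in U_c:f_v(z)>0\}$ has at least two members. The union of shortest paths from $Q$ to $z$, with reference point $c$, weighs at most
$$w_c(z)+\sum_{v\in Q}\delta_v(z)\le\sum_{v\in Q}\big(f_v(z)+\delta_v(z)\big)\le\gamma|Q|.$$
It is a link for every member of $Q$ other than its anchor, and there are at least $|Q|/2$ such members.

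Suppose that both conditions fail for every $c$. Fix $c$, $v\in U_c$ and $\theta\in[0,\gamma)$, and let
$$Z_\theta=\{z:\delta_v(z)\le\theta<\delta_v(z)+w_c(z)\}.$$
On any $v$–$u_v$ path, consider the first vertex $z$ with $\delta_v(z)+w_c(z)>\theta$. It exists because (i) fails, and it lies in $Z_\theta$. So $Z_\theta$ meets every $v$–$u_v$ path. It must then meet every $v$–$c$ path or every $u_v$–$c$ path. By (LP3),
$$\sum_{z\in Z_\theta}x_{zc}\ge\min\{x_{vc},x_{u_vc}\}\ge b_{vc}.$$
Integrating over $\theta$ gives $\sum_zf_v(z)x_{zc}\ge\gamma b_{vc}$. Now sum over $v$ and $c$. Since (ii) fails, Fact 1(c) gives
$$17B\ge\sum_{z,c}w_c(z)x_{zc}\ge\gamma\sum_{v\in U}\sum_cb_{vc}\ge\frac{\gamma|U|}{64}>17B,$$
a contradiction. ∎

The next lemma is the heart of the analysis. Let $\Delta(v)=d(v,\sigma(v))$. For a nonnegative random variable $Y$, write $\|Y\|_p=\mathbb E[Y^p]^{1/p}$.

**Lemma 3.** *For every $v$, we have $\|\Delta(v)\|_p\le\kappa R(v)$, where $\kappa=776p$.*

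*Proof.* If $R(v)=0$, then $\Delta(v)=0$ by Fact 4(b). Assume $R(v)>0$.

The links are fixed before the sampling. Follow the walk from $v$ to $\sigma(v)$, and expose the sampling coins only when they are needed. At a vertex $z\notin S$, inspect $O_z$ in its fixed order until a sampled piece appears or the family is exhausted.

Divide the walk into epochs $0,1,2,\dots$, ending an epoch whenever a shortcut is taken. By Fact 4, if epoch $j$ takes place, all its vertices have radius at most $r_j=2^{-j}R(v)$, and all its steps have length at most $2r_j$. Let $M_j$ be the total mass of the pieces whose coins are exposed in epochs $0,\dots,j$.

*Little mass is exposed.* At any time, let $M$ be the exposed mass and $H$ the number of exposed pieces that were sampled. Exposing a new coin of mass $\lambda$ multiplies $e^{M/2}2^{-H}$ by a factor whose conditional expectation is $e^{\lambda/2}(1-\lambda/2)\le1$.

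Finding a sampled piece ends the epoch, so $H\le j+1$ at the end of epoch $j$. Stopping there, or at the end of the walk if that comes first, gives $\mathbb E[e^{M_j/2}]\le2^{j+1}$. Hence
$$\Pr[M_j>2(j+1)+2y]\le e^{-y}\qquad\text{for all }y\ge0 .$$
A standard exponential variable has $p$-norm $(p!)^{1/p}\le p$. Therefore $\|M_j\|_p\le2(j+1+p)$.

*Traveling far exposes much mass.* Suppose that the link steps of epoch $j$ lead from $z_0$ to $z^*$, and let $D=d(z_0,z^*)$. For each integer $i\ge0$ with $(4i+2)r_j\le D$, let $z^{(i)}$ be the first vertex of the epoch at distance at least $4ir_j$ from $z_0$.

Its distance from $z_0$ is less than $(4i+2)r_j$, so $z^{(i)}\ne z^*$ and the walk leaves it by a link. Thus all of $O_{z^{(i)}}$ has been exposed. This family has mass at least $1/16$. Its reference points are within $r_j$ of $z^{(i)}$, so their distances from $z_0$ lie in
$$\big[(4i-1)r_j,\ (4i+3)r_j\big).$$
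These intervals are disjoint for different $i$, and hence so are the families. There are at least $(D-2r_j)/(4r_j)$ such values of $i$. It follows that $D\le(2+64M_j)r_j$.

The final shortcut of the epoch adds at most $2r_j$. So $\Delta(v)\le\sum_j(4+64M_j)r_j$, and Minkowski's inequality gives
$$\|\Delta(v)\|_p\le R(v)\sum_{j\ge0}2^{-j}\big(4+128(j+1+p)\big)=(520+256p)R(v)\le\kappa R(v).\qquad∎$$

**Lemma 4.** *For the clusters of Step 5, let $\Phi=\sum_{u\in S}|K_u|R(u)^p$. Both $\mathbb E[\mathrm{cost}(K)]$ and $\mathbb E[\Phi]$ are $O(B\log n)$.*

*Proof.* We charge for all links from Lemma 2 and all sampled shortcuts, whether or not they are chosen. Their expected total weight $W$ is at most $O(B\log n)+L=O(B\log n)$.

Let $P$ be a link or shortcut with head $e$ and reference point $c$. For $z\in P$, Fact 4(a) gives
$$d(z,\sigma(e))\le\rho_c(z)+\rho_c(e)+\Delta(e)\le3\rho_c(z)+\Delta(e).$$
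Lemma 3 and Fact 4(a) give $\|\Delta(e)\|_p\le2\kappa\rho_c(z)$. Hence
$$\mathbb E\Big[\sum_{z\in P}d(z,\sigma(e))^p\Big]\le(3+2\kappa)^pw(P).$$

For a shortcut, this remains true conditioned on $P$ being sampled. Indeed, by Fact 4(b), $P$ is available only to vertices after $e$ in $\prec$. The walk from $e$ visits none of them, so $\sigma(e)$ is independent of the coin of $P$. Summing over the pieces gives $\mathbb E[\mathrm{cost}(K)]\le(3+2\kappa)^pW$.

Finally, $|P|R(\sigma(e))^p\le|P|R(e)^p\le2^pw(P)$ by Fact 4(a). With Fact 1(b), this gives $\mathbb E[\Phi]\le16B+2^pW$. ∎

It remains to close the surplus representatives. Define $g_c(z)=(2\rho_c(z)+\Delta(z))^p$. For a piece $P$ with reference point $c$ and a set $A\subseteq S\cap P$, let
$$\mathrm{price}(P,A)=\sum_{z\in P}g_c(z)+\sum_{u\in A}|K_u|\,g_c(u).$$
The sizes $|K_u|$ always refer to Step 5. Put
$$\Gamma=\sum_{P\in\mathcal P}\lambda_P\,\mathrm{price}(P,A(P)).$$

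**Lemma 5.** *Suppose that $t=|S|-k\ge1$. For every outcome of the sampling, we can find in polynomial time a solution with at most $k$ centers and cost*
$$O\Big(\mathrm{cost}(K)+\Gamma+B+\sum_v\Delta(v)^p\Big).$$

*Proof.* *Merging.* For a piece $P$ with reference point $c$, let its *target* $\tau(P)$ be the first element of $\{\sigma(z):z\in P\}$ in the order $\prec_c$. To *merge* $(P,A)$, add $P$ and the clusters of $A\setminus\{\tau(P)\}$ to the cluster of $\tau(P)$, and close the representatives in $A\setminus\{\tau(P)\}$. The new cluster is connected, since $P$ meets every cluster involved.

For $z\in P$ we have
$$\rho_c(\tau(P))\le\rho_c(\sigma(z))\le\rho_c(z)+\Delta(z),$$
and so $d(z,\tau(P))^p\le g_c(z)$. In a sequence of merges that never closes any of its targets, each cluster moves at most once. By the inequality $(y+y')^p\le2^{p-1}(y^p+y'^p)$, the final cost is at most $2^{p-1}$ times the sum of $\mathrm{cost}(K)$ and the prices. It therefore suffices to close $t$ representatives in this way at a small total price.

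*Choosing who may close.* For each $P\in\mathcal P$ and $u\in A(P)$, draw an arc of mass $\lambda_P$ from $u$ to $\tau(P)$. There are no loops, since $\tau(P)\preceq_cs(P)\prec_cu$. By Fact 3, the arcs have total mass at least $t$, and at most $1/8$ leaves any one vertex.

Split $S$ into $S_0$ and $S_1$ so that the arcs from $S_0$ to $S_1$ have mass at least $t/4$. A uniformly random split achieves this in expectation, and the method of conditional expectations finds one. This split plays the role of the odd and even levels in [5].

*Greedy closing.* If $\tau(P)\in S_1$, let $A'(P)$ be the set of members of $A(P)\cap S_0$ that are still open. Otherwise let $A'(P)=\emptyset$. While fewer than $t$ representatives are closed,
$$\sum_P\lambda_P|A'(P)|\ge t/4-t/8=t/8 .$$
By averaging, some $P\in\mathcal P$ has $q=|A'(P)|\ge1$ and
$$\mathrm{price}(P,A'(P))\le\psi q,\qquad\text{where }\psi=8\Gamma/t .$$
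If $q\le4t$, merge $(P,A'(P))$ and continue. If this happens in every iteration, we close between $t$ and $5t$ representatives, all in $S_0$. The total price is then at most $5t\psi=40\Gamma$.

*A large piece.* Suppose instead that some iteration has $q>4t$. Undo all merges. We will make a single merge, using part of this $P$.

Let $c=c(P)$, and mark each $u\in A'(P)$ with $|K_u|g_c(u)\le2\psi$. At least $q/2$ vertices are marked. Put $m=t+1$, so that $m\le2t<q/2$, and root a spanning tree of $G[P]$. While at least $m$ marks remain, do the following.

1. Take a deepest vertex $z$ whose subtree has at least $m$ marks.
2. Starting from $\{z\}$, add child subtrees of $z$ one at a time until the resulting *part* has at least $m$ marks. It then has fewer than $2m$. Call $z$ its *top*.
3. Delete these child subtrees, and erase the mark of $z$ if it has one.

At least one part is formed, and fewer than $m$ marks are left over. So there are at least $(q/2)/(3m)$ parts. Each part is connected, and the parts are pairwise disjoint once each loses its own top. Hence some part $P'$, with top $z$, satisfies
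$$\sum_{y\in P'\setminus\{z\}}g_c(y)\le\psi q\cdot\frac{6m}{q}\le96\Gamma .$$
Since $z\in V_c$ and $R(z)^p\le16B$, we also have $g_c(z)=O(B+\Delta(z)^p)$.

Give $P'$ the reference point $c$, and let $A$ consist of $m$ of its marked vertices. They contribute at most $2\psi m\le32\Gamma$ to the price. Merging $(P',A)$ closes at least $m-1=t$ representatives, at price $O(\Gamma+B+\Delta(z)^p)$. ∎

*Proof of Theorem 1.* Every step runs in polynomial time. The output is a connected cover with at most $k$ centers for every outcome of the sampling. If $|S|\le k$, Lemma 4 bounds its expected cost. Otherwise we must also bound the remaining terms of Lemma 5.

Lemma 3 and Fact 1(b) give $\mathbb E[\sum_v\Delta(v)^p]\le16\kappa^pB$. Lemma 3 also gives $\mathbb E[g_c(z)]\le(2+\kappa)^pw_c(z)$. A representative $u$ has $\Delta(u)=0$, so
$$\sum_{P\in F_u}\lambda_P\,g_{c(P)}(u)=2^p\sum_ca_{uc}w_c(u)\le2^p\big(C_u+R(u)^p\big)\le2^{p+1}R(u)^p .$$
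Since $u\in A(P)$ implies $P\in F_u$, Lemma 4 yields
$$\mathbb E[\Gamma]\le(2+\kappa)^pL+2^{p+1}\mathbb E[\Phi]=O(B\log n).$$

We run the algorithm for every guess $B$, skip the guesses for which the ellipsoid method in Lemma 1 reports that $\Pi$ is empty, and return the cheapest output. The guess with $\mathsf{opt}\le B\le2\,\mathsf{opt}$ gives the claimed bound. ∎

Independent repetition turns the guarantee in expectation into one with high probability. We finish with the case of prescribed centers.

**Corollary 1.** *If a set $C$ of $k$ centers is prescribed, there is a randomized polynomial-time $O(\log n)$-approximation to the best connected cover with centers $C$.*

*Proof.* The optimum is zero exactly when every component formed by the zero-length edges contains a center, so assume it is positive. Add the constraints $x_{cc}=1$ for $c\in C$, and restrict $\Pi$ in Lemma 1 to solutions with center set $C$. By (LP2), only the layers of $C$ are nonempty. Every $c\in C$ has $R(c)=0$, so we may put $C$ first in $\prec$.

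In place of Filter, set $S=C$ and $O_v=N_v$ for $v\notin C$. Each $P\in N_v$ contains its reference point $c\in C$, and $c\prec_cv$. So Fact 3(a) holds. This is the only property of Filter used in Fact 4 and Lemmas 2–4, and no representative needs to be closed. ∎
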